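\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}

\title{Symmetry, position and origin of the remnant Fermi surface in models of layered 1$T$-TaS$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photoemission from 1$T$-TaS$_2$ shows a pseudogap along the Fermi surface (FS) and a remnant of that surface which survives the lock-in of the charge density wave (CDW). We prove exact forms of these findings at arbitrary coupling and temperature. For electrons hopping along Ta rows, the spectrum keeps the normal state symmetry and is constant along each FS sheet. For the half-filled band of stacked stars, reflection positivity places the remnant FS exactly on the normal state FS. Neither property distinguishes Mott localization from a CDW. We give a sharp inequality that does. Every static band structure obeys it, whereas strongly dimerized Hubbard stacks violate it for every $U>0$. A related bound separates the two mechanisms in a single layer.
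\end{abstract}

\maketitle

The layered dichalcogenide 1$T$-TaS$_2$ combines a strong charge density wave (CDW) with electron localization. Below 180~K its Ta atoms form a commensurate $\sqrt{13}\times\sqrt{13}$ lattice of stars, each with twelve paired electrons and a thirteenth in a narrow band \cite{fazekas}. Pillo \textit{et al.}\ \cite{pillo} mapped the Fermi surface (FS) on both sides of this transition. They found a pseudogap along the whole contour, nearly dispersionless peaks along it, and a remnant FS with the symmetry of the normal state (NS). They suggested Mott localization as the cause. The suggestion is still debated, since the narrow band disperses mainly along the stacking axis \cite{darancet}, and pairing of the layers can open a gap without correlations \cite{butler,petocchi}.

Remnant Fermi surfaces, first identified in a cuprate insulator \cite{ronning}, are understood mostly through approximations. Spectral weight follows the original band in weak periodic potentials \cite{voit}, and density functional calculations attribute the pseudogap of 1$T$-TaS$_2$ to the CDW \cite{bovet}. The occupation $n(\bk)$ has been analyzed in mean field theory \cite{kusko} and by expansion in $t/U$ \cite{eskes,moments}. Different definitions of the underlying FS can disagree \cite{gros}. Particle--hole symmetry forces zeros of the Green function on the NS-FS \cite{stanescu}, but it neither excludes other zeros nor locates the steepest descent of $n(\bk)$. At strong coupling the zeros disperse in proportion to spin correlations \cite{pairault,zeros}. One may therefore ask when the remnant FS is exact, and which of its properties a CDW cannot imitate.

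In this Letter we answer both questions without assuming a weak CDW or a particular spin state. Theorems 1 and 2 establish the symmetry and the position of the remnant FS in two classes of models, at all couplings. Theorems 3--5 turn the suggestion of Ref.~\cite{pillo} into tests that can exclude a static potential. The work is analytical, and we do not claim to decide which mechanism operates in the real crystal.

We write $A(\bk,\omega)$ for the normalized, spin-averaged spectral function, with $\omega$ measured from $E_F$, and $G(\bk,z)=\int A(\bk,\omega)\,d\omega/(z-\omega)$. States are Gibbs states of finite crystals or their limits, along subsequences if necessary, at infinite size and zero temperature. Constants in $O(\cdot)$ do not depend on the size.

We begin with the symmetry within a layer. Let $\ba_1,\ba_2,\ba_3$ be nearest-neighbor vectors at $120^\circ$. The strongest hopping connects the $t_{2g}$ orbital $\alpha$ to the same orbital along $\pm\ba_\alpha$ \cite{whangbo,cheng}. Call the orbitals $\alpha$ on one such line a \emph{row}, and keep only hopping within rows. With one electron per Ta atom the NS-FS consists of the lines $\bk\cdot\ba_\alpha=\pm\pi/6$. They bound three strips along $\Gamma$M, the precursors of the observed ellipses. We allow any modulation of hoppings and site energies, commensurate or not, any density and exchange interactions, on-site pair hopping, and phonons coupled to these terms. All of them conserve the parity of the electron number in each row. Such row symmetries are known from $t_{2g}$ magnetism \cite{harris03}.

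\textit{Theorem 1.} Let the Hamiltonian conserve all row parities and be invariant under time reversal and a threefold rotation. At every temperature the spectral function is diagonal in $\alpha$, and
\begin{equation}
A_\alpha(\bk,\omega)=A^{\rm row}(\bk\cdot\ba_\alpha,\omega),
\label{row}
\end{equation}
with a single function $A^{\rm row}$ that is even in its first argument.

\textit{Proof.} For orbitals $i,j$ in different rows, the parity of the row containing $i$ reverses the sign of $c_i(\tau)c_j^\dagger$ and leaves the Gibbs state invariant. Hence $G_{ij}=0$, and only separations parallel to $\ba_\alpha$ enter $A_\alpha$. Time reversal gives $G_{ij}=G_{ji}$ after the spin average, and the rotation identifies the three functions. $\square$

Every point operation of the triangular lattice permutes the vectors $\pm\ba_\alpha$. Thus $\sum_\alpha A_\alpha$ has the full NS symmetry, including the mirrors which the superlattice breaks. Moreover, $A_\alpha$ is the same at all points of its own FS sheet. Peaks cannot disperse along that sheet, and a pseudogap at one point is a pseudogap at all points. These are the findings of Ref.~\cite{pillo}, and here they do not require the small CDW potential considered there.

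The extreme case of disconnected stars illustrates this. With hopping $-t$ inside a star, twelve electrons fill six four-atom levels at $-2t\cos(\pi/5)$. The thirteenth enters a three-atom level at $-\sqrt2\,t$, with amplitudes $(\frac12,\frac1{\sqrt2},\frac12)$ \cite{whangbo,cheng}. Its intensity is proportional to $\sum_\alpha(1+\sqrt2\cos\bk\cdot\ba_\alpha)^2$. This map has ridges along $\Gamma$M, is brightest at $\Gamma$, and is about 24 times stronger at M than at K. In the real material the couplings between rows are not small. By Eq.~(\ref{row}), they or the photoemission matrix elements are needed to produce the chirality seen in later maps \cite{yang}.

We next turn to the position of the remnant FS, in the half-filled band which undergoes the localization. Place one orbital on each star, stack the stars in columns $j$, and neglect hopping between columns. The planes $x$ form a ring of length $L\equiv2\pmod 4$. Let $q_{xj}=n_{xj\uparrow}+n_{xj\downarrow}-1$ and $s_{xj}=\sum_\sigma(c^\dagger_{xj\sigma}c_{x+1,j\sigma}+{\rm h.c.})$, and take
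\begin{align}
H={}&\sum_{x,j}\left(-t_{xj}s_{xj}+Vq_{xj}q_{x+1,j}+Q_{xj}q_{xj}\right)\nonumber\\
&+\sum_{x,j,j'}\left(U_{jj'}q_{xj}q_{xj'}+J_{jj'}\mathbf S_{xj}\cdot\mathbf S_{xj'}\right).
\label{stack}
\end{align}
Here $V\ge0$, while $U_{jj'}$ and $J_{jj'}$ have any sign and uniformly summable magnitudes. The hoppings $t_{xj}\ge t_{\min}>0$ and displacements $Q_{xj}$ are fixed, or are bounded classical variables in equilibrium with the electrons. Their bare distribution is a product of one factor for each set $\{Q_{xj}\}_j$ and one for each set $\{t_{xj}\}_j$. The former factors are identical and even. The latter may alternate with the parity of $x$. The class includes Hubbard repulsion, Holstein coupling, and imposed or spontaneous dimerization. Its NS-FS is the pair of planes $k=\pm\pi/2$, where $k$ is the momentum along the stack.

\textit{Theorem 2.} For $L\to\infty$, at all couplings and temperatures, there is a nonzero positive measure $\nu$ on $[0,1)$ such that
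\begin{equation}
n(k)-\frac12=\cos k\int\frac{2(1+\lambda)\,d\nu(\lambda)}{(1-\lambda)^2+4\lambda\cos^2k}
\label{rep}
\end{equation}
for $\cos k\ne0$. At every Matsubara frequency, ${\rm Re}\,G(k,i\omega)$ is given by the same expression with a positive measure $\nu_\omega$, which may vanish.

Consequently $n(k)>\frac12$ exactly inside the NS-FS, and $n(k)$ is analytic away from that surface. Differentiating the kernel gives $|n'(k)|\le|\sin k|\,|n'(\pi/2)|$. So if the slope at the NS-FS is finite, it is the unique steepest descent. In a gapped ground state the limit $\omega\to0$ shows that $G(k,0)$ vanishes either identically or only on the NS-FS. The three usual definitions of the remnant FS therefore coincide, and no phase transition within the class can move it.

\textit{Proof.} We use fermionic reflection positivity \cite{lieb,jaffe} and adapt the spectral representation known for classical spins \cite{aizenman}. Column and spin labels are suppressed. Put $d_x=i^{-x}c_x$ for $-L/2<x\le L/2$, and let $\theta$ be the antilinear automorphism with $\theta(d_x)=d^\dagger_{1-x}$ and $\theta(d_x^\dagger)=d_{1-x}$. For an operator $O$ of fermion parity $|O|\in\{0,1\}$ in the right half, $1\le x\le L/2$, define $O^\circ=i^{|O|}\theta(O)O$. Anticommutation gives $O^\circ Y^\circ=(OY)^\circ$, and the normalized trace obeys $\tr[\theta(O)Y]=\overline{\tr O}\,\tr Y$.

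The map $\theta$ sends $q_x$ to $-q_{1-x}$ and preserves the form of the hopping and exchange terms. It thus maps the right half of $H$ to the left half, with $Q\to-Q$. On the bond $(0,1)$,
\begin{equation}
s=\sum_\sigma\left[(d_{1\sigma})^\circ+(d^\dagger_{1\sigma})^\circ\right],\qquad -q_0q_1=(q_1)^\circ .
\label{cut}
\end{equation}
The same holds on the opposite cut, with plane $L/2$ in place of plane 1, because $d_x$ is antiperiodic. All cut terms therefore enter $-H$ in the form $Y^\circ$ with nonnegative coefficients.

Fix the hoppings on the cuts and expand $e^{-\beta H}$ in these terms. For odd $O$, reordering the factors gives
\begin{equation}
i\tr\left[Y_1^\circ\,\theta(O)\,Y_2^\circ\,O\,Y_3^\circ\right]
=(-1)^{|Y_2|}\,\overline{\tr(Y_1OY_2Y_3)}\,\tr(Y_1Y_2OY_3).
\label{order}
\end{equation}
Interchanging $O$ and $\theta(O)$ on the left, with the minus sign of time ordering, interchanges the two traces on the right. Each term of $i\langle{\cal T}\,\theta(O)(\tau)\,O(\tau')\rangle$ is hence a positive multiple of $\overline{\varphi(\tau)}\varphi(\tau')$. Here $\varphi(\tau)$ is the trace of the right-half factors with $O$ inserted at $\tau$, times the parity sign of the factors to the left of $O$. The remaining lattice variables are independent in the two halves and have mirrored distributions, so averaging them replaces $\varphi$ by its mean. The correlator is thus a positive kernel in $\tau,\tau'$. Choosing $O=\sum_yf_yd_y^\dagger$ and Fourier transforming, we obtain
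\begin{equation}
\sum_{x,y=1}^{L/2}\bar f_xf_y\,i^{x+y-2}\,G_{1-x,y}(i\omega)\ge0,
\label{rp}
\end{equation}
where $G$ refers to the original operators $c$.

Define $g^e_m=(-1)^mG_{0,2m+1}$ and $g^o_m=(-1)^mG_{1,2m+2}$. Restrict $f$ first to odd and then to even planes, and use invariance under two translations. For $L\to\infty$, Eq.~(\ref{rp}) then says that the Hankel matrices $(g^e_{m+n})$ and $(g^o_{m+n+1})$ are positive semidefinite. Reflection about the bond $(1,2)$ gives the same with $e$ and $o$ exchanged. The mean $g_m=(g^e_m+g^o_m)/2$ is therefore a Stieltjes moment sequence. It tends to zero, since its terms are, up to sign, Fourier coefficients of a function bounded by $1/|\omega|$. Hence $g_m=\int\lambda^md\nu_\omega$ with $\nu_\omega\ge0$ on $[0,1)$.

Since $H$ is real, $G_{xy}=G_{yx}$. The symmetry $c_x\to(-1)^xc_x^\dagger$, $Q\to-Q$ then makes $G_{xy}(i\omega)$ imaginary at even distances and real at odd ones. Thus
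\[
{\rm Re}\,G(k,i\omega)=2\sum_{m\ge0}(-1)^mg_m\cos(2m+1)k ,
\]
and Abel summation of the geometric series gives the kernel in Eq.~(\ref{rep}). The identity $n-\frac12=\beta^{-1}\sum_\omega{\rm Re}\,G$ carries the Hankel positivity over to $n(k)$, and the same argument applies. Finally, the first spectral moment on a bond is $-\langle t\rangle-V\langle c_1^\dagger c_0\rangle\le-t_{\min}$. Hence $g_0(i\omega)\ge t_{\min}/\omega^2-O(|\omega|^{-3})$. No frequency contributes negatively to the mass of $\nu$, so this mass is positive, uniformly as $\beta\to\infty$. $\square$

The same expansion gives $\langle O^\circ\rangle\ge0$, which has a consequence needed below. Let $\mu_{x\sigma}=2n_{x\sigma}-1$, and let $s_\sigma$ be the spin-$\sigma$ part of $s$ on a bond $(x,y)$. Then
\begin{equation}
s^2=1-\tfrac12\sum_\sigma\mu_{x\sigma}\mu_{y\sigma}+2s_\uparrow s_\downarrow .
\label{s2}
\end{equation}
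By Eq.~(\ref{cut}), every term has the form $O^\circ$ with a positive coefficient. Therefore $\langle s^2\rangle\ge1$ on each bond of the stack.

Theorems 1 and 2 apply equally to Mott and Peierls insulators, so the shape of the remnant FS cannot identify the instability. What can identify it is how fast $G$ changes with momentum. For $z=\omega+i\eta$ with $\eta>0$, define
\begin{equation}
R=\frac{\eta\,|G(\bk,z)-G(\bk',z)|}{W\,[\,{\rm Im}\,G(\bk,z)\,{\rm Im}\,G(\bk',z)\,]^{1/2}} .
\label{R}
\end{equation}
Here $W=\|h'-h\|$, where $h$ is the one-particle part of the Hamiltonian, $h'=e^{-i(\bk'-\bk)\cdot\mathbf X}h\,e^{i(\bk'-\bk)\cdot\mathbf X}$, and $\mathbf X$ is the position operator. On-site terms of any strength drop out of $W$. Note that $R$ is unchanged if $G$ is replaced by $1/G$.

\textit{Theorem 3.} Let $G(\bk,z)=\langle\bk|(z-h)^{-1}|\bk\rangle$, with $|\bk\rangle=e^{i\bk\cdot\mathbf X}|0\rangle$, for any one-particle Hamiltonian $h$ and any normalized $|0\rangle$. Then $R\le1$ for all $\bk,\bk',z$. This remains true after averaging $G$ over spin, domains or disorder, if $W$ is replaced by its supremum.

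\textit{Proof.} As in the Combes--Thomas method \cite{combes}, we move the momentum into the Hamiltonian:
\[
G(\bk',z)-G(\bk,z)=\langle\bk|(z-h')^{-1}(h'-h)(z-h)^{-1}|\bk\rangle .
\]
The squared norms of $(z-h)^{-1}|\bk\rangle$ and $(\bar z-h')^{-1}|\bk\rangle$ are $|{\rm Im}\,G(\bk,z)|/\eta$ and $|{\rm Im}\,G(\bk',z)|/\eta$. The Cauchy--Schwarz inequality proves the bound, and a second application handles the average. $\square$

The theorem covers any number of bands, curved Fermi surfaces, stacking faults and static magnetic order. For $\eta\to0$ inside a gap, it implies that zeros of $G$ cannot disperse faster than the bare velocity operator allows.

From now on we take $\omega=0$, $k=0$ and $k'=\pi$ for a column with alternating hoppings $t_1$ and $t_2=rt_1$, $0\le r\le1$. These two plane waves are eigenstates of the hopping, with $\epsilon_\pi=-\epsilon_0=t_1+t_2$, and $W=\epsilon_\pi-\epsilon_0$. Thus $W$ is the separation of the two spectral centroids and need not be fitted. A staggered potential or exchange field $\pm\Phi$ gives $G=(z+\epsilon_k)/(z^2-\epsilon_k^2-\Phi^2)$. Peierls, ionic and Slater insulators therefore all have $R=1$ exactly, and Theorem 3 is sharp.

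Now let $H=K+u\sum_xq_x^2$ be the Hubbard column, with hopping term $K$ and $u=U/2$.

\textit{Theorem 4.} Its ground state violates the static bound in the following cases.

(a) For $t_2=0$, every $U>0$ and every $\eta>0$,
\begin{equation}
R=\frac{\eta^2+9t_1^2+3u^2}{\eta^2+9t_1^2+u^2}>1 .
\label{dimer}
\end{equation}

(b) For $r\le0.24$ and every $U>0$, $R>1$ at all sufficiently large $\eta$.

(c) For every $r$ and $t_1\le\eta\le U$, $R\ge3/(1+r)-O(t_1/\eta+\eta^2/U^2)$.

\textit{Proof.} We first compute spectral moments, following Harris and Lange \cite{lange}. In a stationary state $\cL O=[O,H]$ is self-adjoint for the product $(O|Y)=\langle\{O^\dagger,Y\}\rangle$, and $G=(c_k|(z-\cL)^{-1}c_k)$. Write $\cL=\cL_K+\cL_U$ and $B_{x\sigma}=\mu_{x\bar\sigma}c_{x\sigma}$. Then $\cL_Uc=uB$ and $\cL_UB=uc$. At half filling $c_k$ and $B_k$ are orthonormal. The first three moments are thus $\epsilon_k$, $\epsilon_k^2+u^2$ and $\epsilon_k^3+2\epsilon_ku^2+u^2b_k$, where $b_k=(B_k|\cL B_k)$. Equivalently,
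\begin{equation}
1/G=z-\epsilon_k-u^2/z-u^2b_k/z^2+O(z^{-3}),
\label{exp}
\end{equation}
with real coefficients throughout. On a bond with hopping $t$, the commutators give
\[
(B_{x\uparrow}|\cL B_{y\uparrow})=-t\,\langle\mu_{x\downarrow}\mu_{y\downarrow}-2s_\uparrow s_\downarrow\rangle .
\]
By Eq.~(\ref{s2}) the spin average is $-t(1-\langle s^2\rangle)$. The on-site term vanishes by particle--hole symmetry. Hence
\begin{equation}
b_k=(1-\gamma)\epsilon_k,\qquad
\gamma=\frac{\langle s^2\rangle_1+r\langle s^2\rangle_2}{1+r},
\label{gamma}
\end{equation}
where the subscripts label the two kinds of bond.

(a) The ground state of an isolated bond has $s^2=4$. Removing or adding an electron of given spin and inversion parity leads to a unique state, so $G$ has two poles. Equation~(\ref{exp}) then fixes $1/G=z-\epsilon_k-u^2/(z+3\epsilon_k)$, which gives Eq.~(\ref{dimer}).

(b) Equations~(\ref{exp}) and (\ref{gamma}) give $R=1+(\gamma-2)u^2/\eta^2+O(\eta^{-4})$. Since $\langle s^2\rangle_2\ge1$, it suffices to show that $\langle s^2\rangle_1>2+r$.

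Set $t_1=1$, $v=u/(1+r)$ and $a(v)=\sqrt{4+v^2}-v$. Then $H$ is a sum of terms $h_b=-s+v(q_x^2+q_y^2)$ on the strong bonds and $rh_b$ on the weak bonds. The operator $h_b$ commutes with $s^2$. Its lowest eigenvalues for $s^2=4,1,0$ are $-a(v)$, $v-1$ and $0$, and $-a(v)$ is the smallest. The product of ground states of isolated strong bonds has energy $-a(u)$ per pair of sites. By the variational principle, the probabilities $p_4$ and $p_1$ of $s^2=4$ and $1$ on a strong bond obey
\[
p_4+\frac{1-v}{a(v)}\,p_1\ \ge\ w\equiv\frac{a(u)}{a(v)}-r .
\]
Because $va(v)$ increases and $-a'/a\le\frac12$, we have $w\ge\max\{1/(1+r),\,1-rv/2\}-r$. Also $a(v)\ge2-v$.

If $v\ge\frac23$, the coefficient of $p_1$ is at most $\frac14$. Then $\langle s^2\rangle_1=4p_4+p_1\ge4/(1+r)-4r$, which exceeds $2+r$ for $r\le0.24$.

If $v<\frac23$, the coefficient is at most $\zeta=\frac12-\frac v4$, and $w\ge\frac34-\frac v8=(1+\zeta)/2$. With $p_1\le1-p_4$ this gives $p_4\ge\frac12$. As $\zeta>\frac14$, we find $4p_4+p_1\ge(4-1/\zeta)p_4+w/\zeta\ge\frac52>2+r$.

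(c) The operator $\psi_z=(zc_k+uB_k)/(z^2-u^2)$ solves $(z-\cL_U)\psi_z=c_k$. Using the resolvent identity twice,
\[
G=(c_k|\psi_z)+(\psi_{\bar z}|\cL_K\psi_z)+(\cL_K\psi_{\bar z}|(z-\cL)^{-1}\cL_K\psi_z).
\]
At $z=i\eta$ the first two terms are $-i\eta/(\eta^2+u^2)$ and $(u^2b_k-\eta^2\epsilon_k)/(\eta^2+u^2)^2$. Odd operators on disjoint sites anticommute, so $(\cL_K\psi_z|\cL_K\psi_z)=O(t_1^2/(\eta^2+u^2))$. The last term is bounded by this quantity divided by $\eta$. For $\eta\ge t_1$ it follows that
\begin{equation}
R=1+\frac{(\gamma-2)\,u^2}{\eta^2+u^2}+O(t_1/\eta).
\label{strong}
\end{equation}

It remains to bound $\gamma$. Let $N$ be the number of sites, $t$ the largest hopping, $D=\frac12\sum_xq_x^2$, and $H_J=-\sum_bt_b^2s_b^2/U$. Let $K_\pm$ be the parts of $K$ which change $D$ by $\pm1$, and put $Z=(K_+-K_-)/U$ \cite{macdonald}. Since $Z$ is a sum of bond terms, Taylor's formula gives $e^ZHe^{-Z}=UD+H_J+E+O(Nt^3/U^2)$. The local terms of $E$ have no matrix elements between singly occupied states. Those of order $t$ annihilate such states, and the others are of order $t^2/U$. Hence $\pm E\le C(tD+Nt^3/U^2)$ with a constant $C$. Conjugation by $e^Z$ changes $H_J$ only by $O(Nt^3/U^2)$. For $U>Ct$, comparing the ground state with $e^{-Z}\phi$ therefore gives
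\begin{equation}
\sum_bt_b^2\langle s_b^2\rangle\ \ge\ \sum_bt_b^2\langle\phi|1-4\mathbf S_x\cdot\mathbf S_y|\phi\rangle-O(Nt^3/U)
\label{var}
\end{equation}
for every singly occupied state $\phi$. Singlets on the strong bonds yield $\langle s^2\rangle_1+r^2\langle s^2\rangle_2\ge4+r^2-O(t_1/U)$. Adding $(r-r^2)\langle s^2\rangle_2\ge r-r^2$, we get $\gamma\ge(4+r)/(1+r)-O(t_1/U)$. Equation~(\ref{strong}) completes the proof. $\square$

For a single layer, geometrical frustration provides a stronger static bound. Consider the triangular lattice of stars with uniform nearest-neighbor hopping. Read off $\epsilon_\bk$, $u$ and $b_\bk$ from the spectrum through Eq.~(\ref{exp}). Define $1-\gamma$ as the ratio of the nearest-neighbor Fourier coefficients of $b_\bk$ and $\epsilon_\bk$, averaged over the three directions. In effect, $\gamma$ measures the skewness of the spectrum.

\textit{Theorem 5.} Every static on-site potential with $u>0$, whether ordered, disordered or spin dependent, gives $\gamma\le\frac32$. The half-filled Hubbard ground state, with even lattice periods, gives $\gamma\ge\frac{19}{12}-O(t/U)$.

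\textit{Proof.} Absorb the mean of the potential $\Phi_x$ into $\epsilon_\bk$, and let brackets denote the average over sites or bonds, spin and disorder. The moments of $K+\Phi$ give $u^2=[\Phi_x^2]$ and $(1-\gamma)u^2=[\Phi_x\Phi_y]$ for neighbors $x,y$. Averaging $(\Phi_x+\Phi_y+\Phi_{y'})^2\ge0$ over the elementary triangles yields $3u^2+6(1-\gamma)u^2\ge0$, which is the first claim.

For the Hubbard model, the calculation leading to Eq.~(\ref{gamma}) shows that $\gamma$ is the bond average of $\langle s^2\rangle$. Tile the lattice with rhombi of four sites. In each rhombus, couple the triplets on the two diagonals to a singlet. Then $\sum\mathbf S_x\cdot\mathbf S_y=-\frac74$ on its five internal bonds, and different rhombi are uncorrelated. There are twelve bonds per rhombus, so Eq.~(\ref{var}) gives $\gamma\ge1+\frac7{12}-O(t/U)$. $\square$

These violations have a simple origin. A static potential can anticorrelate neighboring sites only as strongly as classical variables can, whereas Mott localization produces singlets. The same idea underlies energy-based entanglement witnesses \cite{toth}. Spectroscopic witnesses of fermionic entanglement have been built from convolutions of spectra or from x-ray scattering \cite{malla,liu}. Equation~(\ref{R}) needs the one-particle spectrum at only two momenta. The link between $b_k$ and spin correlations is known \cite{lange,pairault,zeros}. What we add is the sharp static threshold and the proof that Hubbard ground states cross it.

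For bulk 1$T$-TaS$_2$, values of the order used in Ref.~\cite{petocchi} are $t_1=0.2$~eV, $t_2=0.045$~eV and $U=0.4$~eV. They fall under Theorem 4(b). Neglecting $t_2$, Eq.~(\ref{dimer}) gives $R=1.2$ at small $\eta$. A measurement would require both the occupied and the empty part of the narrow band, corrected for matrix elements, so the maps of Ref.~\cite{pillo} do not suffice. The test is also one-sided, since a Mott insulator with thermally disordered spins satisfies the bound. Indeed, Eq.~(\ref{strong}) holds at any temperature. For isolated bilayers at large $U$, $\gamma$ is four times the singlet probability, and the violation sets in below $k_BT^\star=4t_1^2/(U\ln3)$. This is a well-defined crossover temperature, though it marks the formation of singlets rather than the opening of the pseudogap envisaged in Ref.~\cite{pillo}.

In summary, we have proved that the remnant FS keeps the NS symmetry in layers with hopping along rows, and keeps the exact NS position in half-filled stacks, at arbitrary CDW amplitude, interaction and temperature. Its shape is therefore no evidence for Mott localization. Its momentum dependence can supply such evidence. Static models obey $R\le1$ and, on a triangular layer, $\gamma\le\frac32$, while Hubbard ground states exceed both bounds.

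\end{document}
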